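# A SHORT PROOF OF VARIANCE REDUCTION IN UNIVARIATE SMOOTHING

Claude

*Autonomous unpublished manuscript*

Cheng, Peng and Wu showed that quadratic interpolation of three neighboring local linear estimators preserves the asymptotic bias and lowers the asymptotic variance. We give a short, self-contained proof of their unconditional bias and variance expansions. The local linear weights are compared directly with ordinary kernel weights, and the random denominator is controlled by the Cauchy–Schwarz inequality and a one-sided exponential bound. Neither fourth moment expansions nor covariances of ratios are needed. The argument covers unbounded kernels and all bandwidths with $h\to0$ and $nh\to\infty$.

**1. Introduction.** A local linear estimator under random design is a ratio whose denominator can be arbitrarily close to zero. Its unconditional variance may therefore be infinite; see Seifert and Gasser [9]. Fan [4] added $n^{-2}$ to the denominator and obtained the unconditional mean squared error of the resulting estimator. Cheng, Peng and Wu [2] combined three such estimators, and their main result, Theorem 1 of [2], gives the bias and variance of the combination. This note proves that theorem from first principles. The proof has three features. First, it treats one local linear estimator at a time. Second, the only sums whose moments are evaluated are sums of independent variables, and only means and variances are required. Third, it needs less smoothness of the regression function and the design density than is assumed in [2].

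The proof in [2] follows the method of [4] and rests on three expansions, which are stated there without derivation. Two are $L^4$ expansions, for the reciprocal of the denominator and for the numerator of the bias; these are (7.1) and (7.2) of [2]. The third concerns sums of products of weights at two locations, and enters a calculation of the covariance of two ratios. All of these steps are avoided here. Specifically, (i) in place of an expansion of the reciprocal, a deterministic inequality shows that the local linear weights are at most a constant multiple of the kernel weights once there are enough data on each side of the point of estimation; (ii) under this domination, convergence in probability of three kernel averages is enough; and (iii) the outcome is an approximation in mean square, and such approximations can simply be added.

Several ingredients are familiar. Approximating local polynomial weights by an equivalent kernel is classical; see Müller [7] and Fan and Gijbels [5]. Stone [10] studied regression estimators through conditions on their weights. Ridged local linear estimators were investigated further by Cheng, Hall and Titterington [1], Hall and Marron [6] and Deng, Chu and Cheng [3]. Discarding an event of sparse design by Chernoff's method is a standard device, and the principle that least squares needs only lower tail bounds, which hold under weak moment conditions, is developed by Oliveira [8]. The estimators, and the cancellation of Taylor terms in the last step of our proof, are due to [2]. Our contribution is the short route to the mean square approximation, through Lemmas 1 and 2.

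Section 2 defines the estimators and Section 3 states the results. Section 4 lists further consequences of the argument. All proofs are in Section 5.

## 2. Methodology.

2.1. *Local linear regression.* Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent and identically distributed, with
$$Y_i=m(X_i)+\sigma(X_i)\varepsilon_i .$$
Here $X_i$ has density $f$, and $\varepsilon_i$ is independent of $X_i$ with mean 0 and variance 1. For a kernel $K$ and a bandwidth $h>0$, put
$$S_l(z)=\sum_i(z-X_i)^lK\Big(\frac{z-X_i}{h}\Big),\qquad T_l(z)=\sum_i(z-X_i)^lK\Big(\frac{z-X_i}{h}\Big)Y_i .$$
The version of the local linear estimator used in [2, 4] is
$$\widehat m(z)=\frac{S_2(z)T_0(z)-S_1(z)T_1(z)}{S_0(z)S_2(z)-S_1(z)^2+n^{-2}}.\tag{2.1}$$

2.2. *Variance reduced estimators.* Fix a point $x$ and constants $\delta>0$ and $r\in(-1,1)$. The estimator of Cheng, Peng and Wu is
$$\widetilde m_q(x)=\sum_{j=0}^2A_j\,\widehat m(x+t_jh),\qquad t_j=(j-1-r)\delta,$$
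where $A_0=r(r-1)/2$, $A_1=1-r^2$ and $A_2=r(r+1)/2$. These coefficients are the values at $r$ of the Lagrange polynomials for the nodes $-1,0,1$. Hence
$$\sum_jA_j=1,\qquad \sum_jA_jt_j=\sum_jA_jt_j^2=0.\tag{2.2}$$
Write
$$\nu_{ij}=\int u^iK(u)^j\,du,\qquad \widetilde K(u)=\sum_jA_jK(u-t_j),\qquad \widetilde\nu_{02}=\int\widetilde K(u)^2\,du .$$
For symmetric $K$, the substitution $s=t_0-u$ gives $\widetilde\nu_{02}=\int\{\sum_jA_jK(s+j\delta)\}^2ds$, which is the definition in [2].

**3. Theoretical results.** We work under two assumptions.

ASSUMPTION (K). The kernel $K$ is a symmetric probability density that vanishes outside some interval $[-L,L]$, and $\nu_{02}<\infty$.

ASSUMPTION (M). The function $m$ is twice differentiable at $x$, the functions $f$ and $\sigma^2$ are continuous at $x$, and $f(x)>0$.

3.1. *Asymptotic mean squared error.*

THEOREM 1 (Cheng, Peng and Wu). *Let* (K) *and* (M) *hold, and let $h\to0$ and $nh\to\infty$. Then*
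$$\mathrm E\{\widetilde m_q(x)\}-m(x)=\tfrac12m''(x)\nu_{21}h^2+o\{h^2+(nh)^{-1/2}\},\tag{3.1}$$
$$\mathrm{Var}\{\widetilde m_q(x)\}=\frac{\sigma^2(x)}{nhf(x)}\,\widetilde\nu_{02}+o\{h^4+(nh)^{-1}\}.\tag{3.2}$$

The choice $r=0$ gives $\widehat m(x)$ itself. In general, expanding the squares shows, as in [2], that
$$\widetilde\nu_{02}=\nu_{02}-r^2(1-r^2)C(\delta),\qquad C(\delta)=\int\{K(u)-\tfrac12K(u+\delta)-\tfrac12K(u-\delta)\}^2du .$$
Thus the variance is reduced, and the reduction is greatest at $r=\pm1/\sqrt2$.

REMARK 1. Theorem 1 contains the full statement in [2]. Assumption (M) is weaker than condition $(C_{m,f})$ there, and the constant $\nu_{21}=\int u^2K(u)\,du$ is printed there as $\nu_{20}$. The requirement $\nu_{02}<\infty$ is implicit in [2], because it is equivalent to finiteness of the constant in (3.2). Indeed, suppose that $\widetilde K\in L^2$. Solving for the leftmost shift of $K$ that occurs in $\widetilde K$ shows that $K\in L^2(-\infty,b)$ implies $K\in L^2(-\infty,b+\delta)$, and one may start from $b=-L$.

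REMARK 2. Boundedness of $K$ is assumed neither here nor in [2], and without it the $L^4$ expansions can fail. Take $m(y)=y^2$ and $K(u)\propto(1-u^2)^{-1/3}$ on $(-1,1)$, which satisfies (K). With $U_i=(X_i-z)/h$, the left side of (7.2) in [2] equals
$$-h^4\sum_{i<j}K(U_i)K(U_j)U_iU_j(U_i-U_j)^2 .$$
Its fourth moment is infinite, as is seen on the event that exactly two of the $U_i$ lie in $(-1,1)$.

3.2. *Mean square approximation.* Let $\|V\|=(\mathrm EV^2)^{1/2}$. Theorem 1 follows by linearity from a statement about a single estimator.

PROPOSITION 1. *Under the conditions of Theorem 1, fix $t\in\mathbb R$ and let $z=x+th$. Then*
$$\widehat m(z)=m(z)+\tfrac12m''(x)\nu_{21}h^2+\frac1{nhf(x)}\sum_iK\Big(\frac{X_i-z}{h}\Big)\sigma(X_i)\varepsilon_i+R_t,\tag{3.3}$$
*where $\|R_t\|=o\{h^2+(nh)^{-1/2}\}$.*

**4. Generalizations and applications.** First, the proof uses no property of the $t_j$ and $A_j$ other than (2.2). Theorem 1 therefore holds for every fixed finite family of nodes and coefficients satisfying (2.2). An example is the average of the two estimators with $r=\pm1/\sqrt2$. If $\widetilde K_\pm$ are their kernels, the parallelogram law gives the variance constant of the average as
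$$\nu_{02}-\frac{C(\delta)}4-\frac{D(\delta)}2,\qquad D(\delta)=\frac12\int(\widetilde K_+-\widetilde K_-)^2 .$$
Expanding this square gives the expression for $D(\delta)$ in [2]. We thus recover Theorem 2 of that paper, together with $D(\delta)\ge0$. The coverage expansions of [2] are a separate matter and are not considered here.

Second, the exact size of the ridge matters little. The same proof applies if $n^{-2}$ in (2.1) is replaced by $n^2h^4\lambda_n$, where $0<\lambda_n=o\{(nh)^{-1/2}\}$ and $\log(1/\lambda_n)=o(nh)$.

**5. Proofs.** Throughout, $n$ is sufficiently large. Fix $t$, and put $z=x+th$, $N=nh$ and
$$U_i=\frac{X_i-z}{h},\qquad k_i=\frac{K(U_i)}{Nf(x)},\qquad s_l=\sum_ik_iU_i^l,\qquad \Delta=s_0s_2-s_1^2 .$$
Dividing the numerator and denominator of (2.1) by $\{hNf(x)\}^2$ gives
$$\widehat m(z)=\sum_iw_iY_i,\qquad w_i=k_i\,\frac{s_2-s_1U_i}{\Delta+\rho},\qquad \rho=\frac1{N^4f(x)^2}.$$
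Both $k_i$ and $w_i$ vanish unless $|U_i|\le L$, and
$$\sum_iw_iU_i=0,\qquad 1-\sum_iw_i=\frac{\rho}{\Delta+\rho}.\tag{5.1}$$
The density of $U_i$ is $hf(z+hu)$, and $f(z+hu)\to f(x)$ uniformly for $|u|\le L$. Hence $\mathrm Es_l\to\nu_{l1}$ and $\mathrm{Var}(s_l)\le n\mathrm E(k_1^2U_1^{2l})=O(1/N)$, so that
$$s_0\to1,\qquad s_1\to0,\qquad s_2\to\nu_{21}>0\qquad\text{in }L^2.\tag{5.2}$$
Split $s_2=v_++v_-$, where $v_\pm=\sum_{\pm U_i>0}k_iU_i^2$ are the contributions from the two sides of $z$.

LEMMA 1. *For every configuration of the design points,*
$$\Delta\ge s_0\min(v_+,v_-)\qquad\text{and}\qquad\sum_i|w_i|\le L\rho^{-1/2}s_0 .$$

PROOF. If $s_1\ge0$, the Cauchy–Schwarz inequality gives $s_1\le\sum_{U_i>0}k_iU_i\le(s_0v_+)^{1/2}$, and so $\Delta\ge s_0v_-$. If $s_1<0$, then in the same way $\Delta\ge s_0v_+$.

Next, $\sum_ik_i(s_2-s_1U_i)^2=s_2\Delta$ and $s_2\le L^2s_0$. By the Cauchy–Schwarz inequality again,
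$$\Big(\sum_i|w_i|\Big)^2\le\frac{s_0s_2\Delta}{(\Delta+\rho)^2}\le\frac{L^2s_0^2}{\rho}.\qquad\square$$

LEMMA 2. *Let $d_i=w_i-k_i$. Each of the variables*
$$Q_1=\Big(\sum_i|d_i|\Big)^2,\qquad Q_2=N\sum_id_i^2,\qquad Q_3=N\Big(1-\sum_iw_i\Big)^2$$
*has expectation tending to zero.*

PROOF. Put $g(u)=u^2K(u)I(u>0)/f(x)$, so that $Nv_\pm=\sum_ig(\pm U_i)$. Define
$$c=\tfrac14f(x)\int_0^L\{1-e^{-g(u)}\}\,du>0,\qquad B=\{\min(v_+,v_-)<c\}.$$

*On the event $B$.* Since $f\ge f(x)/2$ near $x$,
$$\mathrm Ee^{-g(\pm U_1)}=1-h\int_0^L\{1-e^{-g(u)}\}f(z\pm hu)\,du\le e^{-2ch}.$$
Each term of $1+s_0^2=1+\sum_{i,j}k_ik_j$ involves at most two observations. In the product $e^{-Nv_\pm}=\prod_le^{-g(\pm U_l)}$, bound the factors belonging to those observations by 1, and use independence for the others. As $I_B\le e^{cN}(e^{-Nv_+}+e^{-Nv_-})$, this yields
$$\mathrm E\{(1+s_0^2)I_B\}\le2e^{cN}e^{-2ch(n-2)}\,\mathrm E(1+s_0^2)=O(e^{-cN}).$$
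By Lemma 1 and (5.1), we have $Q_1\le(1+L\rho^{-1/2})^2s_0^2$, $Q_2\le NQ_1$ and $Q_3\le N$. Thus $B$ contributes $O(N\rho^{-1}e^{-cN})=o(1)$ to each expectation.

*Off the event $B$.* Here Lemma 1 gives $\Delta\ge cs_0\ge cs_2/L^2\ge c^2/L^2$. By (5.1), $Q_3\le N\rho^2L^4/c^4\to0$. Moreover, $|d_i|\le\eta k_i$, where
$$\eta=I_{B^c}\max_{|u|\le L}\Big|\frac{s_2-s_1u}{\Delta+\rho}-1\Big| .$$
Since $|s_2-s_1u|\le2L^2s_0$ and $\Delta\ge cs_0$, we have $\eta\le M:=1+2L^2/c$. By (5.2), $\eta\to0$ in probability, and hence in $L^2$. Therefore
$$\{\mathrm E(Q_1I_{B^c})\}^{1/2}\le\|\eta s_0\|\le\|\eta\|+M\|s_0-1\|\to0 .$$
Finally, $f(x)Q_2I_{B^c}\le\eta^2\sum_ik_iK(U_i)$. For any $T>0$, separating the terms with $K(U_i)\le T$ from the rest gives
$$f(x)\,\mathrm E(Q_2I_{B^c})\le TM\|\eta s_0\|+M^2\int_{\{K>T\}}K(u)^2\,\frac{f(z+hu)}{f(x)}\,du .$$
Let $n\to\infty$ and then $T\to\infty$. $\square$

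PROOF OF PROPOSITION 1. Put $e_i=\sigma(X_i)\varepsilon_i$ and $b_i=m(X_i)-m(z)-m'(z)hU_i$. Since $m'$ is differentiable at $x$,
$$m'(z+hu)-m'(z)=m''(x)hu+o(h)$$
uniformly for $|u|\le L$. By the mean value theorem, $b_i=\frac12m''(x)h^2U_i^2+o(h^2)$ whenever $|U_i|\le L$, with a nonrandom bound on the remainder. Hence, by (5.2),
$$\Big\|\sum_ik_ib_i-\tfrac12m''(x)\nu_{21}h^2\Big\|=o(h^2).\tag{5.3}$$
By the first identity in (5.1),
$$\widehat m(z)-m(z)-\sum_ik_i(b_i+e_i)=\sum_id_ib_i+\sum_id_ie_i-m(z)\Big(1-\sum_iw_i\Big).$$
Given the design, the $e_i$ are independent and centered, and their variances are uniformly bounded when $|U_i|\le L$. The three terms on the right therefore have second moments at most
$$O(h^4)\,\mathrm EQ_1,\qquad O(N^{-1})\,\mathrm EQ_2,\qquad O(N^{-1})\,\mathrm EQ_3,$$
respectively. Lemma 2 and (5.3) now give (3.3). $\square$

PROOF OF THEOREM 1. Taylor's formula and (2.2) give $\sum_jA_jm(x+t_jh)=m(x)+o(h^2)$. Multiply (3.3) at $t=t_j$ by $A_j$ and sum over $j$, to obtain
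$$\widetilde m_q(x)=m(x)+\tfrac12m''(x)\nu_{21}h^2+Z+R,\qquad Z=\frac1{Nf(x)}\sum_i\widetilde K\Big(\frac{X_i-x}{h}\Big)e_i,$$
with $\|R\|=o(h^2+N^{-1/2})$. Since $\mathrm EZ=0$ and $|\mathrm ER|\le\|R\|$, this proves (3.1).

The summands of $Z$ are independent, so
$$\mathrm{Var}(Z)=\frac1{Nf(x)^2}\int\widetilde K(u)^2\sigma^2(x+hu)f(x+hu)\,du=\frac{\sigma^2(x)}{Nf(x)}\,\widetilde\nu_{02}+o(N^{-1}).$$
Since
$$|\mathrm{Var}(Z+R)-\mathrm{Var}(Z)|\le2\|Z\|\,\|R\|+\|R\|^2=o(h^4+N^{-1}),$$
(3.2) follows. $\square$
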